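# Arrow's theorem for interacting voters: the exact mean-field threshold, and all graphs at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove both numbered conjectures in Koehler and Mossel's *A Phase Transition in Arrow's Theorem*. For every number $q\ge3$ of candidates, the quantitative Arrow theorem holds in the mean-field model if and only if $\beta<3/(q+1)$. It holds on every graph of maximum degree $d$ when $\beta d<2/(5(q-1))$, and this order in $q$ is optimal. The bounds are polynomial. We also show that for $q\ge5$, pairwise majority still produces paradoxes just beyond the threshold, although other rules avoid them.

## 1. Introduction

### Setting

Let $\mathcal A$ be the space of real antisymmetric $q\times q$ matrices, with inner product $\langle\lambda,\lambda'\rangle=\sum_{a<b}\lambda^{ab}\lambda'^{ab}$ and dimension $m=\binom q2$. We identify a ranking with the matrix $x$ in which $x^{ab}=1$ if $a$ is above $b$. Let $\mathcal R\subset\mathcal A$ be the set of rankings. For a profile $X\in\mathcal R^n$, put $X^{ab}=(X_u^{ab})_{u\le n}$.

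A *constitution* $F$ is a family of $\pm1$-valued functions $F_{ab}=-F_{ba}$ of the profile, where $F_{ab}$ depends only on $X^{ab}$ (independence of irrelevant alternatives). Let $\mathcal F_q$ be the set of constitutions that are transitive on every profile. By [W] and [Mo, Theorem 1.2], each of these splits the candidates into blocks ranked in a fixed order, and follows one voter's ranking, or its reverse, inside each block of size at least three.

For a law $\mu$ on profiles, put
$$\operatorname{par}_\mu(F)=\mu(F\text{ is intransitive}),\qquad \operatorname{dist}_\mu(F)=\min_{G\in\mathcal F_q}\mu(F\ne G).$$
A *quantitative Arrow theorem* says that $\operatorname{dist}\ge\epsilon$ forces $\operatorname{par}\ge\delta(\epsilon)>0$, uniformly in $n$. We prove the stronger form
$$\operatorname{dist}_\mu(F)\le C\operatorname{par}_\mu(F)^{c}\quad\text{for every constitution }F,\tag{A}$$
with $C,c>0$ independent of $n$.

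For a symmetric $n\times n$ matrix $J$ with zero diagonal, let
$$\mu_J(x)\propto\exp\Big(\sum_{u<v}J_{uv}\langle x_u,x_v\rangle\Big).$$
The model of [KM] on a graph is the case in which $J$ is $\beta$ times the adjacency matrix. The *mean-field model* of Raffaelli and Marsili [RM] has $J_{uv}=\beta/n$ for $u\ne v$. Put
$$\beta_c=\frac3{q+1}.$$

### Previous results

For independent uniform voters, the quantitative Arrow theorem is due to Kalai [Ka] for balanced rules and to Mossel [Mo] in general. Keller [Ke] obtained the essentially optimal dependence $\delta=c\epsilon^3$. Other i.i.d. laws of full support are treated in [MOS], and more general predicates under i.i.d. laws in [AF].

For interacting voters, the best results I know are those of Koehler and Mossel [KM]. I use the numbering of the arXiv version. They prove a quantitative Arrow theorem in three cases:

* the mean-field model with $q=3$ and $\beta<3/4$, where they also show that it fails for $\beta>3/4$;
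* the mean-field model with general $q$ and $\beta<1/(q-1)$;
* the perfect matching with $q=3$.

Their Conjecture 1 asserts the theorem on all graphs of maximum degree $d$ when $\beta d<\beta'(q)$, for some $\beta'(q)>0$. Their Conjecture 2 is a sharp sub-Gaussian inequality for a random ranking. The value $\beta_c$ was predicted non-rigorously in [RM].

### New results

**Theorem 1 (exact threshold).** Let $q\ge3$.

(a) Suppose the largest eigenvalue of $J$ is at most $\kappa<\beta_c$, and $\sum_{u,v}J_{uv}^2\le R$. Then $\mu_J$ satisfies (A), with constants depending only on $q,\kappa,R$.

(b) In the mean-field model with any fixed $\beta\ge\beta_c$, there are constitutions $F_n$ with $\operatorname{par}(F_n)\to0$ and $\liminf\operatorname{dist}(F_n)>0$. At $\beta=\beta_c$, pairwise majority has these properties.

Part (a) covers the mean-field model for all $\beta<\beta_c$. It also covers all graphs of maximum degree $d=\Omega(n)$ with $\beta d\le\kappa$.

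**Theorem 2 (all graphs).** If $\max_u\sum_v|J_{uv}|\le\kappa<\frac{2}{5(q-1)}$, then $\mu_J$ satisfies (A), with constants depending only on $q,\kappa$.

This proves Conjecture 1 of [KM], with any $\beta'(q)<2/(5(q-1))$. By Theorem 1(b), $\beta'(q)$ cannot exceed $3/(q+1)$. The best constant is therefore determined within a factor $7.5$ for every $q$. I do not determine it exactly.

**Theorem 3 (majority is not threshold-optimal).** For each $q\ge5$ there is $\beta_1>\beta_c$ with the following property. In the mean-field model with fixed $\beta\in(\beta_c,\beta_1)$, the probability that pairwise majority has no Condorcet winner stays bounded away from zero as $n\to\infty$.

This disproves the low-temperature behaviour suggested in [KM, §4]. Together with Theorem 1(b), it answers Question 2 of [KM, §6] negatively.

The proofs rest on two further results. The first is Conjecture 2 of [KM]. For $x$ uniform on $\mathcal R$, write $\Psi(\lambda)=\log\mathbb E e^{\langle\lambda,x\rangle}$.

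**Theorem 4.** For every $q\ge2$ and every nonzero $\lambda\in\mathcal A$, we have $\Psi(\lambda)<\frac{q+1}6|\lambda|^2$.

To state the second, let $\Sigma$ be a finite alphabet. For $\omega\in\Sigma^n$, let $\omega^{v\to s}$ be $\omega$ with coordinate $v$ replaced by $s$. Define
$$D_{v,s}\phi(\omega)=\phi(\omega^{v\to s})-\phi(\omega),\qquad |\nabla\phi|^2=\sum_v\max_s(D_{v,s}\phi)^2,$$
and $\operatorname{osc}_v\phi=\max_s\|D_{v,s}\phi\|_\infty$. A measure satisfies the log-Sobolev inequality $\mathrm{LSI}(\Lambda)$ if $\operatorname{Ent}(\phi^2)\le\Lambda\,\mathbb E|\nabla\phi|^2$ for all $\phi$. Here $\operatorname{Ent}(h)=\mathbb E[h\log h]-\mathbb Eh\log\mathbb Eh$.

**Theorem 5.** Let $\mu(x)\propto\exp\big(\sum_uh_u(x_u)+\sum_{\{u,v\}}h_{uv}(x_u,x_v)\big)$ on $\mathcal R^n$, where $\|h_u\|_\infty+\sum_{v\ne u}\|h_{uv}\|_\infty\le K$ for all $u$. If $\mu$ satisfies $\mathrm{LSI}(\Lambda)$, then it satisfies (A), with constants depending only on $q,K,\Lambda$.

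**Conventions.** The constants $C,c>0$ may change from line to line and never depend on $n$. "Bounded" means bounded by such a constant. We will use the following fact. If all atoms of a finite probability space have mass at least $p$, then
$$\operatorname{Ent}(\phi^2)\le\frac{\operatorname{Var}(\phi^2)}{\mathbb E\phi^2}\le\frac{(\max\phi-\min\phi)^2}{p}.\tag{1}$$

## 2. Proof of Theorem 4

For $\lambda\in\mathcal A$, put $d_a=\sum_b\lambda^{ab}$ and write
$$\lambda=g+w,\qquad g^{ab}=(d_a-d_b)/q.\tag{2}$$
Then $w$ has zero row and column sums, $g\perp w$, and $|g|^2=\frac1q\sum_ad_a^2$.

We need two elementary facts. First,
$$\cosh s\le(1+s^2/3)e^{s^2/6}.\tag{3}$$
Comparing coefficients of $s^{2k}$ reduces this to $6^kk!\le(2k+1)!$, which holds by induction.

Second, the function $\phi(z)=e^{-|z|^2/6}$ on $\mathbb R^q$ satisfies
$$\nabla^2\phi=\phi\cdot\Big(\frac{zz^T}9-\frac I3\Big)\preceq\max_{s\ge0}\frac{(s-3)e^{-s/6}}9\,I=\frac23e^{-3/2}I\preceq\frac16I.\tag{4}$$

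We induct on $q$. The non-strict inequality is trivial for $q=1$. As in [KM], condition on the top candidate, condition separately on the bottom candidate, and average the two identities:
$$e^{\Psi(\lambda)}=\frac1q\sum_a\cosh(d_a)\,e^{\Psi(\lambda_{-a})}.$$
Here $\lambda_{-a}$ is $\lambda$ with row and column $a$ deleted. By induction,
$$\Psi(\lambda_{-a})\le\frac q6\Big(|\lambda|^2-\sum_b(\lambda^{ab})^2\Big).$$

Define $z_a=\sqrt q\,(w^{ab}-d_b/q)_{b\le q}\in\mathbb R^q$. Its coordinates sum to zero, and $\lambda^{ab}=d_a/q+(z_a)_b/\sqrt q$. Hence $q\sum_b(\lambda^{ab})^2=d_a^2+|z_a|^2$. Using (3) and $\phi\le1$, we obtain
$$e^{\Psi(\lambda)-q|\lambda|^2/6}\le\frac1q\sum_a\Big(1+\frac{d_a^2}3\Big)\phi(z_a)\le\frac{|g|^2}3+\frac1q\sum_a\phi(z_a).$$

The mean of the $z_a$ is $\bar z=-d/\sqrt q$. Thus $|\bar z|^2=|g|^2$ and $\frac1q\sum_a|z_a-\bar z|^2=2|w|^2$. Taylor's formula at $\bar z$ and (4) give
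$$\frac1q\sum_a\phi(z_a)\le e^{-|g|^2/6}+\frac{|w|^2}6.$$
Since $2s+e^{-s}\le e^s$ for $s\ge0$,
$$e^{\Psi(\lambda)-q|\lambda|^2/6}\le\frac{|g|^2}3+e^{-|g|^2/6}+\frac{|w|^2}6\le e^{|g|^2/6}+\frac{|w|^2}6\le e^{|\lambda|^2/6}.$$
The middle inequality is strict if $g\ne0$, and the last is strict if $w\neq0$. ∎

## 3. An intersection inequality

This section proves a substitute, for dependent variables, of the reverse hypercontractive estimates used in [Mo, MOS]. The alphabet $\Sigma$ has bounded size. We use the Schur test: a nonnegative matrix with row and column sums at most $K$ has operator norm at most $K$.

### Ordering the coordinates

**Lemma 6.** Let $M$ be a nonnegative $n\times n$ matrix with row and column sums at most $K$. The indices can be ordered so that, for all nonnegative vectors $d,e$,
$$d_v\le e_v+\sum_{k>v}M_{kv}d_k\ \text{ for all }v\quad\Longrightarrow\quad|d|\le C(K)|e|.$$

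*Proof.* We use Lovász's partition argument. Colour the indices with $L=\lceil4K\rceil+1$ colours so as to minimize the sum of $M_{uv}+M_{vu}$ over monochromatic pairs $u\ne v$. Each index then has weight at most $2K/L\le1/2$ to its own class, since otherwise recolouring it would lower the sum. List the indices class by class.

Write the strictly lower triangular part of $M$ as $N=N_0+N_1$, where $N_0$ contains the entries within classes. Then $\|N_0\|\le1/2$. The matrix $B=(I-N_0)^{-1}N_1$ is strictly block triangular, so $B^L=0$, and $\|B\|\le2K$. Hence
$$(I-N)^{-1}=\sum_{j<L}B^j(I-N_0)^{-1}$$
has norm at most $C(K)$. Iterating the hypothesis gives $d\le(I-N^T)^{-1}e$ coordinatewise. ∎

### Tame families

For a family $(\phi_u)_{u\le n}$ of functions on $\Sigma^n$ and distinct indices $v_1,\dots,v_k$, put
$$a(u;v_1,\dots,v_k)=\max_{s_1,\dots,s_k}\|D_{v_1,s_1}\cdots D_{v_k,s_k}\phi_u\|_\infty.$$
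Call the family *$r$-tame* if, for each $0\le k\le r$, this array has bounded sum whenever one of its $k+1$ indices is fixed and the others are summed. For example, 1-tame means that the $\phi_u$ are bounded and the matrix $(\operatorname{osc}_v\phi_u)$ has bounded row and column sums. A bounded family in which $\phi_u$ depends only on $\omega_u$ is $r$-tame for every $r$.

**Lemma 7.** The following hold, with bounds depending only on the bounds assumed.

1. Suppose $(\phi^1_u),\dots,(\phi^j_u)$ are $r$-tame, with $j$ bounded. Suppose $\Theta$ and its derivatives up to order $r$ are bounded on a convex set containing their values. Then $(\Theta(\phi_u^1,\dots,\phi_u^j))_u$ is $r$-tame.
2. If $(\phi_u)$ is $r$-tame, then so is $(\phi_u(\rho_{u1}(\omega_1),\dots,\rho_{un}(\omega_n)))_u$, for any maps $\rho_{uv}:\Sigma'\to\Sigma$.
3. If $(\phi_w)$ is $r$-tame with $r\ge1$, and $s_u\in\Sigma$, then $(\sum_wD_{u,s_u}\phi_w)_u$ is $(r-1)$-tame.

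*Proof.* For 1, interpolate each $\phi_u^i$ multilinearly on $[0,1]^k$ between the $2^k$ configurations in the difference. The mixed difference of the composition is the integral of its mixed derivative. By the chain rule it is at most
$$C\sum_{\mathcal P}\prod_{I\in\mathcal P}a(u;v_I),$$
where $\mathcal P$ ranges over partitions of $\{1,\dots,k\}$ and $a$ is the sum of the arrays of the $j$ families. If $u$ is fixed, sum each factor separately. If $v_i$ is fixed, first sum the factors not containing $v_i$, and then the remaining factor.

For 2, each difference of the new function is a difference of $\phi_u$ at the same coordinates.

For 3, the new array is at most $\sum_wa(w;u,v_1,\dots,v_k)$ when $u\notin\{v_1,\dots,v_k\}$. Otherwise it is at most $\sum_wa(w;v_1,\dots,v_k)$, because $D_{u,s}D_{u,s'}=-D_{u,s}$. ∎

Call a fully supported measure $\nu$ *$r$-tame* if $(D_{u,s}\log\nu)_u$ is $r$-tame for every $s\in\Sigma$. Changing one coordinate then changes $\nu(\omega)$ by a bounded factor. The measure $\mu$ of Theorem 5 is 3-tame, directly from its pairwise form.

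### The inequality

**Proposition 8.** Let $\nu$ be a 2-tame measure on $\Sigma^n$ satisfying $\mathrm{LSI}(\Lambda)$. For each $u$, let $\alpha_u,\gamma_u$ be maps on $\Sigma$ such that every nonempty fibre of $\alpha_u$ meets every nonempty fibre of $\gamma_u$. Suppose the event $S$ is determined by $(\alpha_u(\omega_u))_u$, and the event $T$ by $(\gamma_u(\omega_u))_u$. Then
$$\min\{\nu(S),\nu(T)\}\le2\,\nu(S\cap T)^c,$$
where $c>0$ depends only on $|\Sigma|$, $\Lambda$ and the tameness bounds.

*Proof.* Let $\epsilon=\min\{\nu(S),\nu(T)\}$, which we may assume positive.

**Step 1: a sweep preserving $T$.** The conditional probability of $\omega_u$, given $\gamma_u(\omega_u)$ and all other coordinates, is
$$p_u(\omega)=\Big(\sum_s\mathbf 1\{\gamma_u(s)=\gamma_u(\omega_u)\}\,e^{D_{u,s}\log\nu(\omega)}\Big)^{-1}.$$
The family $(\log p_u)$ is 2-tame by Lemma 7. Order the coordinates by applying Lemma 6 to $M_{uv}=\operatorname{osc}_v\log p_u$.

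Starting from $\omega$, resample coordinates $1,\dots,n$ in turn from these conditional laws. Let $Q(\omega,\cdot)$ be the law of the result $\zeta$. Its support is the product set $\{\zeta:\gamma_u(\zeta_u)=\gamma_u(\omega_u)\text{ for all }u\}$, on which
$$Q(\omega,\zeta)=e^{L(\omega,\zeta)},\qquad L(\omega,\zeta):=\sum_w\log p_w(\zeta_{\le w},\omega_{>w}).$$
The sweep preserves $\nu$ and does not change membership in $T$. Therefore
$$\nu(S\cap T)=\mathbb E_\nu[\mathbf 1_T\,Q(\cdot,S)].\tag{5}$$
The fibre condition gives $Q(\omega,S)>0$ for every $\omega$. Put $\psi(\omega)=-\log Q(\omega,S)$.

**Step 2: concentration for the sweep.** Fix $\omega$, and write $\mathbb E_Q$ for expectation under $Q(\omega,\cdot)$. For a function $h$ on its support, let $h_k=\mathbb E_Q[h\mid\zeta_{\le k}]$ and $d_k=\operatorname{osc}_kh_k$. Oscillations here are taken within the support.

For $v<k$, changing $\zeta_v$ changes the conditional law of $\zeta_k$ by at most $M_{kv}$ in total variation. Hence
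$$\operatorname{osc}_vh_{k-1}\le\operatorname{osc}_vh_k+M_{kv}d_k.$$
It follows that $d_v\le\operatorname{osc}_vh+\sum_{k>v}M_{kv}d_k$. Hoeffding's lemma for the martingale $(h_k)$ and Lemma 6 give
$$\log\mathbb E_Qe^{h-\mathbb E_Qh}\le|d|^2/8\le C\sum_v(\operatorname{osc}_vh)^2.\tag{6}$$

**Step 3: changing the starting point.** Choose any letters $s_u\in\Sigma$. Let $N_u(\zeta)\ge1$ be the number of letters $t$ with $\alpha_u(t)=\alpha_u(\zeta_u)$ and $\gamma_u(t)=\gamma_u(\omega_u)$. Define
$$R_u(\zeta)=\frac1{N_u(\zeta)}\sum_{\substack{t:\ \alpha_u(t)=\alpha_u(\zeta_u)\\ \gamma_u(t)=\gamma_u(s_u)}}\exp\big(L(\omega^{u\to s_u},\zeta^{u\to t})-L(\omega,\zeta)\big).$$
The replacement $\zeta\mapsto\zeta^{u\to t}$ does not affect membership in $S$. Each point in the support of $Q(\omega^{u\to s_u},\cdot)$ arises in this way from exactly $N_u$ points in the support of $Q(\omega,\cdot)$. Thus
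$$\mathbb E_Q[\mathbf 1_SR_u]=Q(\omega^{u\to s_u},S),\qquad\mathbb E_QR_u=1.$$

Regard $(\omega_v,\zeta_v)$ as a single letter. Parts 2, 3 and 1 of Lemma 7, in that order, show that $(R_u)$ is 1-tame. Also $R_u\ge c$, because the defining sum is nonempty and its exponents are bounded.

For $z\in\mathbb R^n$, apply (6) to $h=\sum_uz_uR_u$. By the Schur test, its right side is at most $C|z|^2$. Put
$$y_u=\mathbb E_Q[R_u\mid S]-1=e^{-D_{u,s_u}\psi(\omega)}-1.$$
Jensen's inequality, conditionally on $S$, gives $\langle z,y\rangle\le\psi(\omega)+C|z|^2$. Optimizing over $z$ gives $|y|^2\le C\psi(\omega)$. Since $1+y_u\ge c$, we have $|D_{u,s_u}\psi(\omega)|\le C|y_u|$.

The letters $s_u$ were arbitrary, so $|\nabla\psi|^2\le C\psi$ everywhere. In particular $\nabla\psi=0$ where $\psi=0$. Elsewhere use $|\sqrt{s'}-\sqrt s|\le|s'-s|/\sqrt s$. We conclude that
$$|\nabla\sqrt\psi|\le C.$$

**Step 4: conclusion.** Put $\phi=\sqrt\psi$ and apply the log-Sobolev inequality to $e^{t\phi/2}$, for $t\in\mathbb R$. Neighbouring configurations have comparable masses, so we may charge each squared difference to the endpoint at which $t\phi$ is larger. This gives $\operatorname{Ent}_\nu(e^{t\phi})\le Ct^2\,\mathbb E_\nu e^{t\phi}$. Herbst's argument [L, §5.1] then yields
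$$\nu(|\phi-\mathbb E_\nu\phi|\ge r)\le2e^{-cr^2}.$$

Choose $r=C\sqrt{\log(2/\epsilon)}$ so that the right side is less than $\epsilon/2$. Since $\mathbb E_\nu Q(\cdot,S)=\nu(S)\ge\epsilon$, we have $\nu(\psi\le\log(2/\epsilon))\ge\epsilon/2$. Hence $\mathbb E_\nu\phi\le\sqrt{\log(2/\epsilon)}+r$.

It follows that $\psi\le C\log(2/\epsilon)$ outside a set of measure at most $\epsilon/2$. By (5), $\nu(S\cap T)\ge(\epsilon/2)^{C+1}$. ∎

## 4. Proof of Theorem 5

We adapt Barberà's pivotal voter argument [B], which was made quantitative in [Mo]. We use pivotal *sets* of voters, so no invariance principle is needed. Let $p_*>0$, depending only on $q,K$, be a lower bound for all conditional probabilities $\mu(X_u=s\mid X_v,\,v\neq u)$.

### Scans

Let $\theta^{ab}$ be the involution of $\mathcal R$ that exchanges $a$ and $b$ if they are adjacent in the ranking, and otherwise does nothing. It changes no comparison other than $ab$.

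The *$ab$-scan* of a set of voters visits them in increasing order. At voter $u$, let $Z$ be the current profile, and obtain $Z^*$ by applying $\theta^{ab}$ to $Z_u$. With probability $\mu(Z^*)/(\mu(Z)+\mu(Z^*))$, record $\xi_u=1$ and move to $Z^*$. Otherwise record $\xi_u=0$ and stay. Every step preserves $\mu$.

Fix three candidates, called $1,2,3$, and a partition $[n]=A\sqcup B$. Draw $X\sim\mu$. Run the $12$-scan of $A$ and, independently, the $23$-scan of $B$, *both starting from $X$*. Call the results $X'$ and $X''$. Each has law $\mu$. Let $\nu_A$ be the law of $(X_u,\xi_u)_{u\le n}$. It has full support on $(\mathcal R\times\{0,1\})^n$.

**Lemma 9.** The voters can be ordered so that every $\nu_A$ is 2-tame and satisfies $\mathrm{LSI}(C)$, uniformly in $A$ and in the three candidates.

*Proof.* Write $\nu_A=\mu\prod_u\pi_u$, where $\pi_u$ is the conditional probability of the recorded bit $\xi_u$. Then $\pi_u=(1+\mu(Z^*)/\mu(Z))^{-1}$, where $Z$ is now the profile just after the visit to $u$. Each $Z_v$ is a function of $(X_v,\xi_v)$. Since $\mu$ is 3-tame, Lemma 7 shows that $(\log\pi_u)$ is 3-tame, and hence that $\nu_A$ is 2-tame. Moreover, with $h_{uu}=0$,
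$$c\le\pi_u\le1-c,\qquad\operatorname{osc}_v\pi_u\le C\big(\|h_{uv}\|_\infty+\mathbf 1_{u=v}\big).\tag{7}$$
None of these bounds depends on the order of the voters.

For the log-Sobolev inequality we use the martingale method of Lu and Yau [LY]. We may assume $\phi\ge0$. Put $\phi_k=\mathbb E[\phi^2\mid X,\xi_{\le k}]^{1/2}$. All norms below are in $L^2(\nu_A)$. Let $d_k$ be the norm of the change in $\phi_k$ when $\xi_k$ is flipped. Let $e_v=\|\max_s|D_{v,s}\phi|\|$, so that $|e|^2=\mathbb E|\nabla\phi|^2$. The chain rule for entropy and (1) give
$$\operatorname{Ent}(\phi^2)\le\Lambda\,\mathbb E_\mu|\nabla\phi_0|^2+C|d|^2.\tag{8}$$

We have $\phi_{k-1}=((1-p)y_0^2+py_1^2)^{1/2}$, where $p=\mathbb P(\xi_k=1\mid X,\xi_{<k})$ and $y_i$ is the value of $\phi_k$ at $\xi_k=i$. This expression is a norm in $(y_0,y_1)$. For $p\in[c,1-c]$, its derivative in $p$ has absolute value at most $C|y_1-y_0|$.

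Let $\rho$ be a map that either sets $X_v$ to a fixed ranking, or flips $\xi_v$ for some $v<k$. Tameness gives $\|h\circ\rho\|\le C\|h\|$ for every function $h$. With (7), this yields
$$\|\phi_{k-1}\circ\rho-\phi_{k-1}\|\le\|\phi_k\circ\rho-\phi_k\|+M_{kv}d_k,\tag{9}$$
where $M_{kv}=C_1(\|h_{kv}\|_\infty+\mathbf 1_{k=v})$ and $C_1$ depends only on $q,K$. Order the voters by applying Lemma 6 to this matrix.

Summing (9) over $k>v$, for the flip of $\xi_v$, gives $d_v\le e_v+\sum_{k>v}M_{kv}d_k$. Thus $|d|\le C|e|$. Summing (9) over all $k$, for a change of $X_v$, gives $\|D_{v,s}\phi_0\|\le e_v+(M^Td)_v$. Thus $\mathbb E_\mu|\nabla\phi_0|^2\le C|e|^2$. Now apply (8). ∎

### Pivotal sets

Fix this order. Let $\delta=\operatorname{par}_\mu(F)$, $f=F_{12}$ and $g=F_{23}$. Define
$$\Delta_A(f)=\mathbb P(f(X)\ne f(X')),\qquad\Delta_B(g)=\mathbb P(g(X)\ne g(X'')).$$

**Step 1: complementary sets cannot both be pivotal.** Consider the events
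$$S=\{f(X)=1,\ f(X')=-1\},\qquad T=\{g(X)=-1,\ g(X'')=1\}.$$
Since the scans preserve $\mu$, their probabilities are $\Delta_A(f)/2$ and $\Delta_B(g)/2$.

On $S\cap T$, the triple $(F_{12},F_{23},F_{31})$ equals $(-1,-1,z)$ at $X'$ and $(1,1,z)$ at $X''$, with the same $z$. One of these is a cycle. Hence $\nu_A(S\cap T)\le2\delta$.

To apply Proposition 8, take
$$\alpha_u=(X_u^{12},(X'_u)^{12}),\quad\gamma_u=X_u^{23}\qquad(u\in A),$$
$$\alpha_u=X_u^{12},\quad\gamma_u=(X_u^{23},(X''_u)^{23})\qquad(u\in B).$$
For $u\in A$, every combination of values occurs: make $1,2$ adjacent in the required order, put $3$ above or below both, and choose $\xi_u$. The case $u\in B$ is symmetric. So for every partition,
$$\min\{\Delta_A(f),\Delta_B(g)\}\le\eta_0:=4(2\delta)^c.\tag{10}$$
Call a set $I$ *quiet for $f$* if $\Delta_I(f)\le\eta_0$, and similarly for $g$.

**Step 2: consequences of being quiet.** Put $\eta=\max\{4(2\eta_0)^c,\delta\}$ and $[k]=\{1,\dots,k\}$. Two functions are *within $\eta$* if they differ with $\mu$-probability at most $\eta$. We claim:

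(i) If $[k]$ and $[n]\setminus[k]$ are quiet for $f$, then $f$ is within $\eta$ of a constant.

(ii) If $[k-1]$ and $[n]\setminus[k]$ are quiet for $f$, then $f$ is within $\eta$ of a $\pm1$-valued function of $X_k^{12}$.

Use the $12$-scan of all voters, whose intermediate profiles all have law $\mu$. Proposition 8 applies to $\nu_{[n]}$ with $\alpha_u=X_u^{12}$ and $\gamma_u=(X_u')^{12}$.

For (i), the events $\{f(X)=1\}$ and $\{f(X')=-1\}$ occur together with probability at most $2\eta_0$. So one of them has probability at most $\eta/2$.

For (ii), fix $s=\pm1$ and consider
$$\{f(X)=1,\ X_k^{12}=s\}\quad\text{and}\quad\{f(X')=-1,\ (X_k')^{12}=s\}.$$
If both occur, the visit to $k$ changes nothing, so $f$ changes across one of the two quiet segments. This has probability at most $2\eta_0$. Hence, for each $s$, one of the two events has probability at most $\eta/2$. This proves (ii). The same claims hold for $g$.

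**Step 3: a dichotomy.** *Either one of $f,g$ is within $\eta$ of a constant, or each is within $\eta$ of a function of one voter's corresponding comparison.*

Suppose the first alternative fails, and let $I=[k]$. By (i), $I$ and $I^c$ are not both quiet for $f$, and not both quiet for $g$. Applying (10) to $(I,I^c)$ and to $(I^c,I)$ then shows that one of $I,I^c$ is quiet for both functions.

The empty set is quiet for both, so $[n]$ is not. Take the least $k$ for which $[k]$ fails to be quiet for both. Then $[k-1]$ and $[n]\setminus[k]$ are quiet for both, and (ii) applies.

**Step 4: rounding.** The dichotomy holds for any two pairs sharing a candidate. If $10\eta\ge p_*^3$, then trivially $\operatorname{dist}_\mu(F)\le10\eta/p_*^3$. So assume $10\eta<p_*^3$, and define a constitution $G$ pair by pair:

* If $F_{ab}$ is within $3\eta$ of a constant, let $G_{ab}$ be that constant.
* Otherwise, if it is within $\eta$ of a function of some $X_k^{ab}$, let $G_{ab}$ be such a function.
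* Otherwise let $G_{ab}=F_{ab}$, and call the pair *exceptional*.

Suppose $G$ has a cyclic triangle on some profile. If the triangle contains an exceptional pair, Step 3 shows that on each of the other two pairs $G$ is constant and within $\eta$ of $F$. The exceptional function takes the value completing the cycle with probability greater than $3\eta$. Thus $\delta>\eta$, a contradiction.

If the triangle contains no exceptional pair, then $G$ on it depends on at most three voters. The cycle has probability at least $p_*^3$. Hence $p_*^3\le\delta+9\eta\le10\eta$, again a contradiction.

Therefore $G\in\mathcal F_q$ and $\operatorname{dist}_\mu(F)\le3m\eta$. Since $\eta$ is at most a constant times a positive power of $\delta$, (A) follows. ∎

## 5. The high-temperature theorems

### Proof of Theorem 2

By Theorem 5 it suffices to prove $\mathrm{LSI}(C)$ for $\mu=\mu_J$. We follow Marton's entropy argument [Ma]. To obtain the order $1/q$, we first split each voter into $q$ sites.

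**Splitting the voters.** Give voter $u$ scores $U_{ua}\in[0,1]$, and let $X_u$ rank the candidates by score, with ties broken by index. Let $\hat\mu$ have Lebesgue density proportional to $\mu(X(U))$. Then $X\sim\mu$. The conditional density of $U_{ua}$ at $t$ is proportional to
$$\exp\Big(\sum_{b\ne a}\ell_u^{ab}\operatorname{sign}(t-U_{ub})\Big),\qquad\ell_u^{ab}=\sum_vJ_{uv}X_v^{ab},\quad|\ell_u^{ab}|\le\kappa.$$

Adding a function of oscillation $s$ to a log-density changes the law by at most $s/4$ in total variation. Indeed, along the exponential interpolation, the derivative of the probability of an event is a covariance bounded by $\frac12\cdot\frac s2$. So the influence on site $(u,a)$ of changing one other score is at most:

* $\kappa/2$ for the site $(u,b)$, $b\ne a$;
* $|J_{uv}|$ for the site $(v,b)$, $v\ne u$, $b\ne a$;
* $(q-1)|J_{uv}|$ for the site $(v,a)$, $v\ne u$.

These bounds form a symmetric matrix $\Gamma$ with row sums at most $\vartheta=\frac52(q-1)\kappa<1$.

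**Comparison.** Dobrushin's comparison theorem [G, Theorem 8.20] states the following in this setting. Let $\hat p$ be another law with positive density. Let $e_j$ be the $\hat p$-expected total variation distance between the conditional laws of site $j$, given all other sites, under $\hat p$ and $\hat\mu$. Then for bounded measurable $h$,
$$|\hat p(h)-\hat\mu(h)|\le\sum_i(\operatorname{osc}_ih)\,\big((I-\Gamma)^{-1}e\big)_i.$$

Let $p=\phi\mu$ be a probability measure with $\phi>0$, and take $\hat p=\phi(X)\hat\mu$. Write $\operatorname{Ent}_v$ for entropy conditional on all voters except $v$. Pinsker's and Jensen's inequalities bound $2e_{va}^2$ by the expected entropy of $\phi$ conditional on all scores except $U_{va}$. By the chain rule, this is at most $\mathbb E_\mu\operatorname{Ent}_v\phi$.

The one-voter marginals satisfy $\mathrm{KL}(p_u\|\mu_u)\le\chi^2(p_u\|\mu_u)\le4\|p_u-\mu_u\|_{\rm TV}^2/p_*$. Applying the comparison theorem to events depending on one voter, we obtain
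$$\sum_u\operatorname{Ent}_\mu\big(\mathbb E[\phi\mid X_u]\big)\le\frac{4q}{p_*(1-\vartheta)^2}|e|^2\le C_0\sum_v\mathbb E_\mu\operatorname{Ent}_v\phi,\tag{11}$$
where $C_0=2q^2/(p_*(1-\vartheta)^2)$. By homogeneity, (11) holds for all $\phi>0$. It also holds, with the same $C_0$, after conditioning on the rankings of any set of voters, because all the bounds above persist.

**Induction.** We claim that $\operatorname{Ent}\phi\le C_0\sum_v\mathbb E\operatorname{Ent}_v\phi$ for each such conditional measure. Induct on the number $r$ of free voters, the case $r=0$ being trivial. For each free $u$, the chain rule and the induction hypothesis give
$$\operatorname{Ent}\phi\le\operatorname{Ent}\big(\mathbb E[\phi\mid X_u]\big)+C_0\sum_{v\ne u}\mathbb E\operatorname{Ent}_v\phi.$$
Average over $u$ and use (11). The resulting constant is $C_0/r+C_0(1-1/r)=C_0$, which proves the claim.

The claim extends to $\phi\ge0$ by continuity. Applying it to squares and using (1) gives $\mathrm{LSI}(4C_0/p_*)$. ∎

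### Proof of Theorem 1(a)

As in [KM], we compare with the uniform law $\mu_0$. Put $\sigma^2=(q+1)/3$ and $H=\sum_{u<v}J_{uv}\langle X_u,X_v\rangle$. The eigenvalues $\rho_j$ of $J$ lie in $[-\sqrt R,\kappa]$. We can therefore choose $s>0$ and $\vartheta\in(0,1)$, depending only on $q,\kappa,R$, so that $t\sigma^2\rho_j\le\vartheta$ for all $j$ and for both $t=1+s$ and $t=-s$.

The function $H$ is affine in each $X_u$. By Theorem 4, replacing the $X_u$ one at a time by independent $N(0,\sigma^2I_m)$ vectors can only increase $\mathbb Ee^{tH}$. Hence
$$\mathbb E_{\mu_0}e^{tH}\le\prod_j(1-t\sigma^2\rho_j)^{-m/2}\le C.$$
The last step uses $-\log(1-y)\le y+C_\vartheta y^2$ for $y\le\vartheta$, together with $\sum\rho_j=0$ and $\sum\rho_j^2\le R$.

Jensen's inequality now gives $1\le\mathbb E_{\mu_0}e^H\le C$. By Hölder's inequality, every event $E$ satisfies
$$\mu_J(E)\le C\mu_0(E)^{s/(1+s)},\qquad\mu_0(E)\le C\mu_J(E)^{s/(1+s)}.$$
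The law $\mu_0$ satisfies (A), by Theorem 2 or by [Ke]. These two inequalities transfer (A) to $\mu_J$. ∎

## 6. The mean-field model for $\beta\ge\beta_c$

Let $\bar X=\frac1n\sum_uX_u$. We use the Hubbard–Stratonovich transform, as in [EN]. Put $\Phi=\beta\bar X+\sqrt{\beta/n}\,Z$, where $Z$ is an independent standard Gaussian vector in $\mathcal A$. Completing the square shows that $\Phi$ has density proportional to $e^{-nV_\beta}$, where
$$V_\beta(\lambda)=\frac{|\lambda|^2}{2\beta}-\Psi(\lambda).$$
Given $\Phi=\lambda$, the voters are i.i.d. with law $P_\lambda(x)\propto e^{\langle\lambda,x\rangle}$.

Since $\Psi$ grows at most linearly, the set $\mathcal M_\beta$ of global minimizers of $V_\beta$ is nonempty and compact. The distance from $\Phi$ to $\mathcal M_\beta$ tends to zero in probability. Each minimizer satisfies $\lambda=\beta\,\mathbb E_{P_\lambda}x$.

### Expansion at the origin

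In the decomposition (2), write $g=g(t)$, where $g(t)^{ab}=t_a-t_b$ and $\sum_at_a=0$. Put $\varepsilon^2=1/\beta_c-1/\beta$.

**Lemma 10.** Near $\lambda=0$,
$$V_\beta(\lambda)=-\frac{\varepsilon^2}2|\lambda|^2+\frac q6|w|^2+P(\lambda)+O(|\lambda|^6).$$
The remainder is analytic and independent of $\beta$, and $P$ is a quartic form with
$$P(g(t))=A\sum_at_a^4+B|t|^4,\qquad A=\frac{q^2(q+1)^2}{180},\quad B=\frac{q(q+1)(2q+3)}{180}.$$

*Proof.* Reversing rankings shows that $\Psi$ is even. Under the uniform law, disjoint comparisons are independent, and $\mathbb E[x^{ab}x^{ab'}]=1/3$ for distinct $a,b,b'$. Hence
$$\operatorname{Var}\langle\lambda,x\rangle=\tfrac13\big(|\lambda|^2+\textstyle\sum_ad_a^2\big)=\tfrac{q+1}3|g|^2+\tfrac13|w|^2.$$
This gives the quadratic terms.

A symmetric quartic form on $\{\sum t_a=0\}$ is a combination of $\sum t_a^4$ and $|t|^4$. To find the coefficients, let $t$ be the centred indicator of a $k$-set, and put $l=q-k$. The Gaussian binomial formula for inversions of binary words gives
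$$e^{\Psi(sg(t))}=\prod_{i=1}^k\frac{i\,\sinh((l+i)s)}{(l+i)\sinh(is)}.$$
Since $\log(\sinh s/s)=s^2/6-s^4/180+O(s^6)$,
$$180\,P(g(t))=\sum_{i=1}^k\big((l+i)^4-i^4\big)=(q+1)\,kl\,(q^2+q-kl).$$
Here $|t|^2=kl/q$ and $\sum t_a^4=kl(q^2-3kl)/q^3$, so the stated formula agrees for every $k$. For $q\ge4$, the cases $k=1,2$ determine both coefficients. For $q=3$, we have $\sum t_a^4=|t|^4/2$, and $k=1$ suffices. ∎

We have $P(g)\ge c|g|^4$ and $|P(\lambda)-P(g)|\le C|w||\lambda|^3\le\frac q{12}|w|^2+C|\lambda|^6$. Together with Theorem 4, this gives
$$V_{\beta_c}(\lambda)>0\ \text{ for }\lambda\ne0,\qquad V_{\beta_c}(\lambda)\ge c(|g|^4+|w|^2)\ \text{ near }0.\tag{12}$$

### Minimizers define weak orders

**Lemma 11.** For every $\lambda\in\mathcal M_\beta$ there are reals $r_a$ with $\operatorname{sign}\lambda^{ab}=\operatorname{sign}(r_a-r_b)$ for all $a,b$, where $\operatorname{sign}0=0$.

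*Proof.* For a law $\rho$ on $\mathcal R$ with mean $\bar\rho$, put $\mathcal J(\rho)=\frac\beta2|\bar\rho|^2-\mathrm{KL}(\rho\|\mathrm{unif})$. The Gibbs variational principle gives $\mathcal J(\rho)\le-V_\beta(\beta\bar\rho)$. For $\rho=P_\lambda$ we have $\beta\bar\rho=\lambda$, and equality holds. So this $\rho$ maximizes $\mathcal J$.

We now use two-point symmetrization. Fix $a\ne b$, and let $\pi$ be the orthogonal involution of $\mathcal A$ that exchanges their names. On $H=\{x\in\mathcal R:x^{ab}=1\}$, put $y(x)=\rho(x)-\rho(\pi x)$. The component of $\bar\rho$ in the $(-1)$-eigenspace of $\pi$ is
$$\sum_{x\in H}y(x)\,\frac{x-\pi x}2.$$
The matrix $(x-\pi x)/2$ has entry $1$ at $ab$, and at $ae$ and $eb$ for each candidate $e$ ranked between $a$ and $b$. Its other entries vanish, apart from those forced by antisymmetry. So any two of these matrices have positive inner product.

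Suppose $y$ took both signs. Exchanging the masses of $x$ and $\pi x$ wherever $y(x)<0$ would strictly increase the norm of this component. It would preserve the other component and the relative entropy, contradicting maximality. Hence $y\ge0$ throughout $H$, or $y\le0$ throughout $H$.

Let $s_a(x)=\sum_ex^{ae}$ and $r_a=\mathbb E_\rho s_a$. Then
$$\lambda^{ab}=\beta\sum_{x\in H}y(x),\qquad r_a-r_b=\sum_{x\in H}y(x)\big(s_a(x)-s_b(x)\big).$$
Since $s_a>s_b$ on $H$, the signs agree. ∎

### Proof of Theorem 1(b)

For $\tau\ge0$, define the constitution $F^\tau$ as follows: for $a<b$, $F^\tau_{ab}=1$ if and only if $\bar X^{ab}\ge-\tau$. Thus $F^0$ is pairwise majority. We first show that
$$\operatorname{dist}(F^\tau)\ge p_*\,\mathbb P(\bar X^{12}>\tau+2/n).\tag{13}$$
By the classification of $\mathcal F_q$, every $G\in\mathcal F_q$ has a coordinate $G_{ab}$ that depends on at most one voter, say $k$. Fix a ranking for $k$, and hence a value of $G_{ab}$. By symmetry among the candidates, the other voters force the opposite value of $F^\tau_{ab}$ with probability at least $\mathbb P(\bar X^{12}>\tau+2/n)$. Given their votes, $k$ has the chosen ranking with probability at least $p_*$. This proves (13).

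**The case $\beta=\beta_c$.** Decompose $\Phi=g+w$. By Lemma 10, (12) and dominated convergence, $(n^{1/4}g,n^{1/2}w)$ converges in law to the density proportional to $\exp(-P(g)-q|w|^2/6)$. Hence $n^{1/4}\beta\bar X$ converges in law to $g(t)$, where $t$ has a density on $\{\sum t_a=0\}$.

The entries of $t$ are almost surely distinct. So majority is transitive with probability tending to one, and (13) gives $\liminf\operatorname{dist}(F^0)\ge p_*/2$.

**The case $\beta>\beta_c$.** Lemma 10 shows that $0\notin\mathcal M_\beta$. Every subsequence has a further subsequence along which $\bar X$ converges in law to some $Y\in\beta^{-1}\mathcal M_\beta$. Since $Y\neq0$, symmetry gives $\mathbb P(Y^{12}>0)\ge1/(2m)$.

Suppose no entry satisfies $0<|Y^{ab}|\le\tau$. By Lemma 11, the rule defining $F^\tau$, applied to $Y$, then ranks the candidates by $r_a$ with ties broken by index. This is transitive. So, if $\tau>0$ is not an atom of $|Y^{12}|$, then along the subsequence
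$$\limsup\operatorname{par}(F^\tau)\le\mathbb P\big(0<|Y^{ab}|\le\tau\text{ for some }a,b\big).$$
The right side tends to zero with $\tau$. For all small $\tau$, (13) gives $\operatorname{dist}(F^\tau)\ge p_*/(4m)$ for large $n$ in the subsequence.

Thus $\min\{\operatorname{par}(F):\operatorname{dist}(F)\ge p_*/(4m)\}$ tends to zero along a further subsequence of every subsequence. It therefore tends to zero. ∎

### Proof of Theorem 3

We show that, just above $\beta_c$, each minimizer splits the candidates into two blocks with exact ties inside each block.

**Rescaling.** By Lemma 10, as $\varepsilon\downarrow0$,
$$\varepsilon^{-4}V_\beta\big(\varepsilon g(t)+\varepsilon^2w\big)\longrightarrow W(t)+\frac q6|w|^2\tag{14}$$
in $C^2$ on compact sets, where
$$W(t)=-\frac q2|t|^2+A\sum_at_a^4+B|t|^4.$$
A minimizer $\lambda=g+w$ of $V_\beta$ has $|\lambda|\le\beta\sqrt m$ and $V_{\beta_c}(\lambda)\le\varepsilon^2|\lambda|^2/2$. By (12), it tends to zero, with $g=O(\varepsilon)$ and $w=O(\varepsilon^2)$. So the rescaled minimizers are bounded, and they approach the set of minimizers of the limit in (14).

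**Minimizers of $W$.** Let $t$ minimize $W$ on $\{\sum t_a=0\}$. Clearly $t\ne0$. With a Lagrange multiplier $\ell$, each $t_a$ is a root of
$$\chi(s)=4As^3+(4B|t|^2-q)s-\ell.$$
The Hessian of $W$ in a direction $v$ is $\sum_a\chi'(t_a)v_a^2+8B\langle t,v\rangle^2$.

Suppose $t$ takes three values $x>y>z$. Since $\chi'(y)<0$, the value $y$ occurs only once; otherwise moving two such entries in opposite directions would decrease $W$. Let $k,l$ be the multiplicities of $x,z$, and put $r=x-y$ and $s=y-z$. Let $v$ equal $s/k$, $-(r+s)$ and $r/l$ on the three groups, respectively. Then $\sum v_a=\langle t,v\rangle=0$, and the Hessian equals
$$4A\,rs(r+s)\Big(\frac sk+\frac rl-r-s\Big).$$
This is negative because $k+l\ge3$, a contradiction.

So $t$ takes two values: $\rho l$ with multiplicity $k$, and $-\rho k$ with multiplicity $l$, where $k+l=q$ and $\rho>0$. Then
$$\frac{\sum_a t_a^4}{|t|^4}=\frac q{kl}-\frac3q,$$
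so minimality forces $|k-l|\le1$. The roots of $\chi$ sum to zero, so the third root is $\rho(k-l)$. It lies strictly between the other two. Hence $\chi'(t_a)>0$ for every $a$, and the Hessian is positive definite.

**Exact ties.** The limit in (14) thus has finitely many minimizers, all nondegenerate. Choose small disjoint balls around them. For small $\varepsilon$, every rescaled minimizer of $V_\beta$ lies in one of these balls, and the rescaled function has positive definite Hessian throughout each ball.

A ball therefore contains at most one minimizer. That minimizer is fixed by all permutations within the two blocks, since these preserve both the ball and $V_\beta$. It follows that $\lambda^{ab}=0$ within blocks, while $\lambda^{ab}>0$ for $a$ in the upper block and $b$ in the lower block. Since $V_\beta$ is even, some minimizer $\lambda_*$ has an upper block of size $\lceil q/2\rceil\ge3$.

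**Fluctuations.** Fix such a $\beta$. The minimizers of $V_\beta$ are finite in number and nondegenerate, so Laplace's method gives
$$\liminf_n\mathbb P\big(|\Phi-\lambda_*|\le n^{-1/2}\big)>0.$$
Conditionally on $\Phi=\lambda_*+y/\sqrt n$, the central limit theorem gives
$$\sqrt n\,(\bar X-\lambda_*/\beta)\Rightarrow N(\Sigma_*y,\Sigma_*),\qquad\Sigma_*=\nabla^2\Psi(\lambda_*),$$
uniformly in $|y|\le1$. The covariance $\Sigma_*$ is positive definite, because the uniform law on $\mathcal R$ has positive definite covariance and $P_{\lambda_*}$ has the same support.

Fix a tournament on the upper block that contains a Hamiltonian cycle. With probability bounded away from zero, strict majority induces this tournament on the upper block, and every upper candidate beats every lower candidate. In that event every candidate loses some pairwise election, so there is no Condorcet winner. ∎
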